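\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof\quad}}{\ $\square$\par\bigskip}
\newcommand{\g}{\mathfrak g}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}\newcommand{\fh}{\mathfrak h}
\newcommand{\fii}{\mathfrak i}\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
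\newcommand{\ft}{\mathfrak t}\newcommand{\fz}{\mathfrak z}
\newcommand{\C}{\mathbb C}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\triangleright}\newcommand{\und}{\underline}
\newcommand{\lb}{\langle}\newcommand{\rb}{\rangle}

\begin{document}

\begin{center}
{\LARGE THE STRUCTURE OF FINITE-DIMENSIONAL\\[4pt] BRAIDED-LIE BIALGEBRAS}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We classify the finite-dimensional complex braided-Lie bialgebras over any quasitriangular Lie bialgebra $\g$, together with their double-bosonisations, in terms of a Dynkin diagram with two partial involutions and a `core' on which a canonical derivation is nilpotent. No grading, irreducibility or reductivity is assumed. For semisimple factorisable $\g$ the core is an ordinary Lie bialgebra. Over a simple factorisable $\g$ there is exactly one braided-Lie bialgebra without invariants in each dimension $n\dim\g$, and there are no others. Majid's simplicity theorem for double-bosonisation holds for every faithful braided-Lie bialgebra on which the dilaton is invertible. We also find all simple double-bosonisations and the Belavin-Drinfeld structures that they carry.
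\end{quote}

\section{Introduction}

Braided-Lie bialgebras were introduced by Majid \cite{Ma} as the infinitesimal form of Hopf algebras in braided categories. His double-bosonisation theorem attaches to a finite-dimensional braided-Lie bialgebra $\fb$ over a quasitriangular Lie bialgebra $\g$ a larger quasitriangular Lie bialgebra $\fd=\fb\oplus\g\oplus\fb^*$, and so gives an inductive construction of the simple Lie algebras. He proved that $\fd$ is simple when $\g$ is a simple Lie algebra extended by a central `dilaton' and $\fb$ is an irreducible module with isotypical exterior square and with zero bracket and cobracket \cite[Cor.~4.2]{Ma}. This leaves open which $\fb$ exist in general, and what their double-bosonisations are.

Grabowski \cite{Gr:ind} computed examples obtained by deleting a node from a Dynkin diagram, and found conditions on $\fb$ which are necessary, but not sufficient, for $\fd$ to be simple. The corresponding induction for quantum groups has been developed by Hu and Hu \cite{HH}. \v Severa and Valach \cite{SV} studied the same objects under another name, showed that they are equivalent to Manin quadruples, and integrated and quantised them. For $\g=0$ a Manin quadruple is a Manin triple. Those with $\fd$ reductive were classified by Delorme \cite{De}, extending Belavin and Drinfeld \cite{BD}.

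The classification results among these start from a reductive $\fd$ or a suitably graded $\fb$. Here we assume neither. Our main result, Theorem~\ref{main}, is a bijection between all finite-dimensional $\fb$ over a factorisable $\g$ and triples consisting of a decorated Dynkin diagram, a {\em core}, and a linear map which glues the two along a Cartan subalgebra. Corollary~\ref{quasi} removes the assumption of factorisability. When $\g$ is semisimple the core is an ordinary Lie bialgebra, so the braided part of the problem is solved completely. We do not classify the cores themselves: every Lie algebra with zero cobracket is one.

In Section~2 we study the derivation obtained by composing the bracket with the cobracket. We show that it is nilpotent away from the simple ideals of $\fd$, and deduce that the simple ideals of $\g$ lie in a semisimple ideal of $\fd$. Section~3 contains the classification. It uses Delorme's description of Lagrangian subalgebras, and our diagrams are modelled on his generalised Belavin-Drinfeld data, which correspond to involutions without fixed points.

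In Section~4 we apply this to Lie induction. For reductive $\g$ and a mild condition on weights we obtain an explicit list with no undetermined core. In particular, Majid's hypotheses on $\fb$ can be replaced by faithfulness and invertibility of the dilaton. We also show that a Belavin-Drinfeld structure is a double-bosonisation if and only if its triple omits a node, and that the types $G_2,F_4,E_8$ admit no induction except by adding copies of themselves.

We work over $\C$, and all Lie algebras and modules are finite-dimensional. Simple Lie algebras are nonabelian.

\section{Braided-Lie bialgebras and the modular element}

We follow the conventions of \cite{Ma}. Let $\g$ be a quasitriangular Lie bialgebra. Thus $r=r^{(1)}\otimes r^{(2)}$ solves the classical Yang-Baxter equation (CYBE), $r+r_{21}$ is invariant, and $\delta\xi=\ad_\xi r$. If $r+r_{21}$ is nondegenerate then $\g$ is {\em factorisable}, and we write $\lb\ ,\ \rb$ for the inverse form. A {\em braided-Lie bialgebra} over $\g$ is a $\g$-module $\fb$ with a covariant Lie bracket and a covariant Lie cobracket $\und\delta$ such that
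\[ \und\delta[x,y]=\ad_x\und\delta y-\ad_y\und\delta x-(r+r_{21})\la(x\otimes y-y\otimes x).\]
Its double-bosonisation \cite[Thm.~3.10, Prop.~3.11]{Ma} is a quasitriangular Lie bialgebra $\fd=\fb\oplus\g\oplus\fc$, where $\fc=\fb^{*\rm op}$. It contains $\g$ as a sub-Lie bialgebra, acting on $\fb$ and $\fc$ by the bracket, and
\begin{equation}\label{dbos}
r_\fd=r+\sum_a f^a\otimes e_a,\qquad \delta x=\und\delta x+r^{(2)}\otimes r^{(1)}\la x-r^{(1)}\la x\otimes r^{(2)}\quad(x\in\fb).
\end{equation}
Here $\{e_a\},\{f^a\}$ are dual bases of $\fb,\fc$. There is a similar formula for $\delta$ on $\fc$.

If $\g$ is factorisable then so is $\fd$, and $(\fd,\fb,\g,\fc)$ is a {\em Manin quadruple}. This means that $\fd$ has a nondegenerate invariant symmetric form and is the vector space direct sum of subalgebras $\fb,\g,\fc$ with $\fb^\perp=\fb\oplus\g$ and $\fc^\perp=\fc\oplus\g$. Conversely, every Manin quadruple inducing the given form on $\g$ arises from a unique braided-Lie bialgebra structure on $\fb$, with $\lb\und\delta x,\phi\otimes\chi\rb=\lb x,[\chi,\phi]\rb$ \cite[Sec.~4]{SV}. We pass freely between the two descriptions.

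The {\em modular element} of a quasitriangular Lie bialgebra is
\[ u=[r^{(2)},r^{(1)}],\qquad\hbox{so that}\qquad \ad_u=[\ ,\ ]\circ\delta .\]
See \cite{FJ} for general properties of this derivation. We need to know $u$ in two extreme cases. The argument for the first is taken from Etingof and Gelaki \cite[Sec.~6]{EG}, and rests on an observation of Drinfeld.

\begin{lemma}\label{tri} If $r+r_{21}=0$ then $u$ acts nilpotently on every module $V$.
\end{lemma}
\begin{pf} We may assume $r\in\Lambda^2\mathfrak{gl}(V)$, and use induction on $\dim V$. By the CYBE, the components of $r$ span a subalgebra $\ff$ on which $\omega=r^{-1}$ is a nondegenerate 2-cocycle. If $V$ is reducible under $\ff$, apply the induction hypothesis to a submodule and the quotient. Otherwise $\ff$ is reductive. The cocycle identity shows that $[\ff,\ff]$ is $\omega$-orthogonal to the centre. By Whitehead's lemma, on $[\ff,\ff]$ we have $\omega(x,y)=\kappa(a,[x,y])$ for some $a\in[\ff,\ff]$, where $\kappa$ is the Killing form. The centraliser of $a$ in $[\ff,\ff]$ then lies in the kernel of $\omega$. This forces $[\ff,\ff]=0$, so $u=0$.
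\end{pf}

The second case is a simple Lie algebra with $r+r_{21}\ne0$. By \cite[Thm.~6.1]{BD} there are a Cartan subalgebra $\fh$, simple roots $\Gamma$, root vectors with $\lb x_\gamma,x_{-\gamma}\rb=1$, and an isometry $T:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$, without periodic points, such that
\begin{equation}\label{bd}
r=r_0+\sum_{\beta>0}x_{-\beta}\otimes x_\beta+\sum_{\beta>0,\ k\ge1}x_{-\beta}\wedge x_{T^k\beta},\qquad r_0\in\fh\otimes\fh .
\end{equation}
The last sum is over those $\beta,k$ for which the linear extension $T^k\beta$ is defined. Since $T^k\beta-\beta$ is nonzero and has height zero, it is not a root. Hence $u=\sum_{\beta>0}[x_\beta,x_{-\beta}]$ is the element dual to $2\rho$. In particular $u$ is regular, as is known from \cite{AJ}. We write $(\ ,\ )$ for the form induced on $\fh^*$.

\begin{propos}\label{split} Let $\fd$ be a factorisable Lie bialgebra, $\fs$ the sum of its simple ideals and $\fd'=\fs^\perp$. Write $u=u_s+u'$ according to the decomposition into ideals $\fd=\fs\oplus\fd'$.

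{\rm(i)} $\ad_{u'}$ is nilpotent.

{\rm(ii)} The centraliser $\fh$ of $u_s$ in $\fs$ is a Cartan subalgebra. For each root $\gamma$, the number $\nu(\gamma)=\gamma(u_s)/(\gamma,\gamma)$ is a nonzero integer. The roots with $\nu>0$ form a positive system, whose simple roots are those with $\nu=1$.

{\rm(iii)} If $\lb x_\gamma,x_{-\gamma}\rb=1$, then $\lb r,x_\gamma\otimes x_{-\gamma}\rb$ is $1$ for positive $\gamma$ and $0$ for negative $\gamma$.
\end{propos}
\begin{pf} A semisimple ideal is complemented by its centraliser, and the two are orthogonal by invariance. This gives the decomposition. The projection of $r$ to each simple ideal has the form (\ref{bd}). Parts (ii) and (iii) follow, since $2(\rho,\gamma)/(\gamma,\gamma)$ is the height of the coroot of $\gamma$.

For (i), let $\pi:\fd'\to\fa$ be a surjection onto a simple Lie algebra. The orthogonal complement $\fj$ of $\ker\pi$ in $\fd'$ is an ideal, isomorphic as a module to $\fa^*$ and hence irreducible. If $\pi(\fj)\neq0$ then $\fj\cong\fa$ is a simple ideal in $\fd'$, which is impossible. So $\fj\subset\ker\pi=\fj^\perp$, which says that $r+r_{21}$ maps to zero in $\fa\otimes\fa$. By Lemma~\ref{tri}, $\pi(u')$ is nilpotent. Thus $u'$ is nilpotent modulo the radical $\fr$ of $\fd'$.

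Now $u'$ lies in $[\fd',\fd']$, which is the sum of a Levi factor and $[\fd',\fr]$. The ideal $[\fd',\fr]$ acts as zero on every irreducible module. Hence $u'$ acts nilpotently on every composition factor of the adjoint module.
\end{pf}

Let $\fs_\times$ be the sum of the root spaces of $\fs$, and put $V_\times=V\cap\fs_\times$ for any subspace $V$. The proposition says that $\ad_u$ is invertible on $\fs_\times$ and nilpotent on $\fh\oplus\fd'$.

From now on $\g$ is factorisable unless we say otherwise. Proposition~\ref{split} applied to $\g$ gives a decomposition $\g=\g_s\oplus\g'$, a Cartan subalgebra $\fh_\g\subset\g_s$ and simple roots $\Gamma_\g$. We fix Chevalley generators $E_{\pm i}$, $i\in\Gamma_\g$. The ideal $\g'$ is factorisable with the projection of $r$. We keep the symbols $u,\fs,\fh,\fd'$ for the objects attached to a double-bosonisation $\fd$.

\begin{propos}\label{fit} Let $\fd$ be the double-bosonisation of $\fb$.

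{\rm(i)} $\ad_u$ preserves $\fb,\g,\fc$. On $\fb$ it is $\Theta=[\ ,\ ]\circ\und\delta+2r^{(2)}r^{(1)}\la$.

{\rm(ii)} We have $\g_s\subset\fs$ and $\fh_\g\subset\fh$. If $\fb_0,\fc_0$ are the generalised kernels of $\ad_u$ in $\fb,\fc$, then
\[ \fs_\times=\fb_\times\oplus(\g_s)_\times\oplus\fc_\times,\qquad \fh\oplus\fd'=\fb_0\oplus\fh_\g\oplus\g'\oplus\fc_0 .\]

{\rm(iii)} A root vector of $\fs$ is positive if it lies in $\fb$, and negative if it lies in $\fc$.
\end{propos}
\begin{pf} For (i), apply the bracket to the formulae for $\delta$. Since $\g$ is a sub-Lie bialgebra, $\ad_u$ acts on it as the modular element of $\g$ does. It is therefore nilpotent on $\fh_\g\oplus\g'$ and invertible on the span of the root vectors of $\g_s$. These root vectors must lie in $\fs_\times$, and they generate $\g_s$. Taking the Fitting components of $\fd=\fb\oplus\g\oplus\fc$ gives (ii). By (\ref{dbos}), $\lb r_\fd,x\otimes y\rb$ equals $\lb x,y\rb$ for $x\in\fb$ and vanishes for $x\in\fc$. So (iii) follows from Proposition~\ref{split}(iii).
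\end{pf}

Already this shows that if $\g$ is semisimple and $\fb$ has no invariants, then $\fd$ is semisimple, because $\fd'$ commutes with $\g$. In general we are led to the following notion.

\begin{defin} A {\em core} is a braided-Lie bialgebra over $\g'$ on which $\Theta$ is nilpotent.
\end{defin}

By Proposition~\ref{split}, an equivalent condition is that its double-bosonisation has no simple ideal. Indeed, $\ad_u$ is nilpotent on $\g'$, and acts on the dual summand by $-\Theta^*$. If $\g$ is semisimple, a core is just a Lie bialgebra with $[\ ,\ ]\circ\delta$ nilpotent.

\section{Classification theorems}

Let $\Gamma$ be the set of simple roots of a semisimple Lie algebra $\fs$ with a nondegenerate invariant form. Thus $\Gamma$ is a Dynkin diagram, possibly empty, with a nonzero complex scale on each component. Choose root vectors $X_{\pm\beta}$ which are Chevalley generators for simple $\beta$, and write $H_\beta$ for the coroots. For $I\subset\Gamma$, let $\fm_I$ be generated by the $X_{\pm\alpha}$ with $\alpha\in I$. Put $\fl_I=\fm_I+\fh$, and let $\fn_I^\pm$ be the nilradicals of the two standard parabolics with Levi subalgebra $\fl_I$.

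A {\em matching} is an involution $\sigma$ of a subset $I\subset\Gamma$ such that its fixed set $I_0$ is a union of connected components of $I$, and
\[ (\sigma\alpha,\sigma\beta)=-(\alpha,\beta)\qquad\hbox{for }\alpha,\beta\in I_1=I\setminus I_0.\]
Then $\hat\sigma(X_{\pm\alpha})=X_{\mp\sigma\alpha}$ defines an involution of $\fm_{I_1}$ which reverses the form. Its fixed subalgebra $\ff_\sigma$ is isotropic, and $\ft_\sigma=\ff_\sigma\cap\fh$ is spanned by the $H_\alpha-H_{\sigma\alpha}$. If $h\in\fh$ is orthogonal to $\ft_\sigma$ then $(\alpha+\sigma\alpha)(h)=0$ for $\alpha\in I_1$, so $h$ normalises $\ff_\sigma$.

Given matchings $\sigma$ on $I$ and $\tau$ on $J$, we have isotropic subalgebras
\[ \fk_+=\fn_I^+\oplus\ff_\sigma,\qquad \fk_-=\fn_J^-\oplus\ff_\tau .\]
Form a graph on $\Gamma$ with an edge for each pair exchanged by $\sigma$ and an edge for each pair exchanged by $\tau$. We call its components {\em strings}, and regard a double edge as a cycle.

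\begin{defin}\label{datum} The triple $(\Gamma,\sigma,\tau)$ is a {\em Dynkin datum} if

{\rm(a)} the graph has no cycles;

{\rm(b)} each string contains as many fixed points of $\sigma$ as of $\tau$.

\noindent A Dynkin datum {\em over} $\g$ is one equipped with an isometry $I_0\cong\Gamma_\g$.
\end{defin}

By (a), each string is a path whose edges alternate between $\sigma$ and $\tau$. Fixed points can occur only in place of the two missing edges at its ends. So by (b) a string is either {\em free}, with no fixed points, or {\em marked}, of the form $\alpha_1,\dots,\alpha_{2n+1}$ with
\[ \sigma\alpha_1=\alpha_1,\quad \tau\alpha_1=\alpha_2,\quad\sigma\alpha_2=\alpha_3,\quad\dots,\quad\tau\alpha_{2n+1}=\alpha_{2n+1}.\]
Let $K\subset I\cap J$ be the union of the marked strings.

It is useful to extend $\sigma,\tau$ linearly to the positive roots of $\fm_I,\fm_J$, and so to speak of strings of positive roots. For any two matchings, $(\fk_+)_\times$ has a basis $\{b_\beta\}$ indexed by the positive roots not fixed by $\sigma$, and $(\fk_-)_\times$ has a basis $\{c_\beta\}$ indexed by those not fixed by $\tau$, namely
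\begin{equation}\label{basis}
b_\beta=X_\beta+\hat\sigma X_\beta,\qquad c_\beta=X_{-\beta}+\hat\tau X_{-\beta}.
\end{equation}
The second term is omitted when $\sigma\beta$, respectively $\tau\beta$, is undefined. Vectors belonging to different strings are orthogonal.

\begin{lemma}\label{string} Let $(\Gamma,\sigma,\tau)$ be a Dynkin datum.

{\rm(i)} The connected components of the subdiagram $K$ fall into {\em chains} $C_1,\dots,C_{2n+1}$, where $C_1$ is a component of $I_0$, $C_2=\tau C_1$, $C_3=\sigma C_2$, and so on. The rule
\begin{equation}\label{emb}
j(X_{\pm\alpha_1})=X_{\pm\alpha_1}+X_{\mp\alpha_2}+X_{\pm\alpha_3}+\dots+X_{\pm\alpha_{2n+1}}
\end{equation}
on marked strings defines an isometric embedding $j:\fm_{I_0}\to\fm_K$ with image orthogonal to $\fk_\pm$. Moreover $\fh\cap\fm_K\subset\ft_\sigma+j(\fh\cap\fm_{I_0})+\ft_\tau$.

{\rm(ii)} The spaces $(\fk_\pm)_\times$ are nondegenerately paired, and $\fs_\times=(\fk_+)_\times\oplus j(\fm_{I_0})_\times\oplus(\fk_-)_\times$.
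\end{lemma}
\begin{pf} (i) The set $K$ is stable under $\sigma$ and $\tau$. A component $C$ of $K$ lies in one component of $I$. So $\sigma$ either fixes $C$ pointwise or maps it onto a component of $K$, which is a different one because squared lengths change sign. The same holds for $\tau$. Following the marked strings gives the chains.

On $\fm_{C_1}$ we have $j(x)=x+\hat\tau x+\hat\sigma\hat\tau x+\cdots$, with $2n+1$ terms lying in commuting, mutually orthogonal subalgebras. So $j$ is a homomorphism, and it is isometric because the signs of the form alternate. Grouping the terms in pairs in the two possible ways shows that its image lies both in $\fm_{I_0}+\ff_\sigma$ and in $\fm_{J_0}+\ff_\tau$. Hence it is orthogonal to $\fk_\pm$. Finally, each $H_{\alpha_k}$ is congruent to $H_{\alpha_1}$ modulo $\ft_\sigma+\ft_\tau$, and so is $j(H_{\alpha_1})=H_{\alpha_1}-H_{\alpha_2}+\dots+H_{\alpha_{2n+1}}$.

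(ii) A cycle of positive roots would give an infinite alternating walk starting at any simple root in the support of one of them, contrary to (a). A positive root fixed by $\sigma$ or $\tau$ is supported at one end of a chain, and its string runs along that chain. So the strings of positive roots are again free or marked.

By (\ref{basis}), $\lb b_\beta,c_\gamma\rb\neq0$ exactly when $\gamma=\beta$ or $\gamma=\tau\sigma\beta$, and these cases do not coincide. On a free string the pairing matrix is square with nonzero diagonal. It is triangular in a suitable order, because $\tau\sigma$ has no periodic points there.

On a marked string $\beta_1,\dots,\beta_{2n+1}$ we have vectors $b_2,\dots,b_{2n+1}$ and $c_1,\dots,c_{2n}$. For even $k$, $b_k$ pairs with $c_k$ and otherwise only with $c_{k+2}$. For odd $k$, it pairs with $c_{k-2}$ and otherwise only with $c_k$. Again the matrix is triangular and invertible.

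The orthogonal complement of $(\fk_+)_\times\oplus(\fk_-)_\times$ in $\fs_\times$ is therefore a complement, with two dimensions for each marked string of positive roots. It contains $j(\fm_{I_0})_\times$, which has the same dimension.
\end{pf}

For a datum over $\g$ we identify $\g_s$ with $j(\fm_{I_0})$ by letting $E_{\pm i}$ be the vectors (\ref{emb}). Let $\ft$ be the orthogonal complement of $\fh_\g$ in $\fh$. It contains $\ft_\sigma$ and $\ft_\tau$.

\begin{theorem}\label{main} Let $\g=\g_s\oplus\g'$ be a factorisable Lie bialgebra. Isomorphism classes of braided-Lie bialgebras over $\g$ are in bijection with isomorphism classes of triples consisting of
\begin{enumerate}
\item a Dynkin datum $(\Gamma,\sigma,\tau)$ over $\g$;
\item a core $\fb_0$, with double-bosonisation $\fe=\fb_0\oplus\g'\oplus\fc_0$;
\item an isometric embedding $\iota$ of $\ft$ in the centre of $\fe$, with $\iota(\ft_\sigma)\subset\fb_0$ and $\iota(\ft_\tau)\subset\fc_0$.
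\end{enumerate}
Identify $\ft$ with $\iota(\ft)$ and write $\fe=\ft\oplus\fd'$ as an orthogonal sum of ideals. Then the braided-Lie bialgebra $\fb$ and its double-bosonisation are given by
\begin{equation}\label{quad}
\fd=\fs\oplus\fd',\qquad \fb=\fk_++\fb_0,\qquad\g=\g_s\oplus\g',\qquad\fc=\fk_-+\fc_0 .
\end{equation}
\end{theorem}

Here an isomorphism of triples consists of an isometry of diagrams respecting $\sigma,\tau$ and the identification of $I_0$ with $\Gamma_\g$, and an isomorphism of cores, which together intertwine the maps $\iota$.

\bigskip
\begin{pf} {\em Step 1: a triple gives a Manin quadruple.} We have an orthogonal sum $\fd=\fs_\times\oplus\fh_\g\oplus\fe$, with $\fb=(\fk_+)_\times\oplus\fb_0$ and $\fc=(\fk_-)_\times\oplus\fc_0$. By Lemma~\ref{string}, $\fd=\fb\oplus\g\oplus\fc$ with the required orthogonality relations. An element of $\fe$ acts on $\fs$ through its component in $\ft$. For an element of $\fb_0$ this component is orthogonal to $\ft_\sigma$, so it normalises $\fk_+$. Hence $\fb$ is a subalgebra, and likewise $\fc$. For an element of $\g'$ the component is orthogonal to $\ft_\sigma,\ft_\tau$ and $\fh_\g$, so it commutes with $\fm_K$ by Lemma~\ref{string}(i). Hence $\g_s$ and $\g'$ commute, and $\g$ is embedded isometrically as a subalgebra. Isomorphic triples clearly give isomorphic quadruples.

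\smallskip
{\em Step 2: a braided-Lie bialgebra gives two matchings.} Let $\fb$ be arbitrary, and take $\fs,\fh$ and the simple roots $\Gamma$ from Proposition~\ref{split}. Let $\fp$ be the projection of $\fb+\g$ to $\fs$. Its orthogonal complement in $\fs$ is $\fk=\fb\cap\fs$, which is an ideal of $\fp$. So $\fa=\fp/\fk$ has a nondegenerate invariant form. By Proposition~\ref{fit}(ii), $\fa$ is spanned by the images of $\g_s$ and of $\fb_0+\g'$. The latter projects into $\fh$ and satisfies $[\g_s,\fb_0+\g']\subset\fk$, so its image is central. Thus $\fa$ is reductive. Let $\bar\fa$ be $\fa$ with the opposite form. Then
\[ \fii=\{(x,x+\fk):x\in\fp\}\subset\fs\oplus\bar\fa \]
is a subalgebra with $\fii=\fii^\perp$.

We use the following theorem of Delorme \cite[Th\'eor\`eme~1]{De}. Let $\fii=\fii^\perp$ be a subalgebra of a complex reductive Lie algebra with a nondegenerate invariant symmetric form. Then the nilpotent radical $\fn$ of $\fii$ is the nilradical of a parabolic subalgebra $\fq\supset\fii$, and for any Levi subalgebra $\fl$ of $\fq$,
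\[ \fii=\fn\oplus[\fl,\fl]^\varphi\oplus(\fii\cap Z(\fl)),\]
where $\varphi$ is an involution of $[\fl,\fl]$ which preserves no simple ideal.

Our $\fii$ projects onto $\bar\fa$. So $\fq=\fq_1\oplus\bar\fa$ with $\fq_1$ parabolic in $\fs$, and $\fn\subset\fii\cap\fs=\fk$. Since $\ad_u$ preserves $\fp\cong\fii$, it preserves the nilpotent radical $\fn$. Hence $\fq_1$ contains the regular semisimple element $u_s$, and therefore contains $\fh$. Thus $\fn$ is spanned by root vectors, and these are positive by Proposition~\ref{fit}(iii). It follows that $\fn=\fn_I^+$ for some $I\subset\Gamma$. We take $\fl=\fl_I\oplus\bar\fa$.

Since $\fii\cap\bar\fa=0$, the involution $\varphi$ exchanges $[\bar\fa,\bar\fa]$ with $\fm_{I_0}$ for some union $I_0$ of components of $I$. It restricts to an involution $\hat\sigma$ of $\fm_{I_1}$, where $I_1=I\setminus I_0$. Intersecting $\fii$ with $\fs$ gives
\[ \fk=\fn_I^+\oplus\fm_{I_1}^{\hat\sigma}\oplus(\fk\cap Z(\fl_I)).\]
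The fixed subalgebra of $\hat\sigma$ is a sum of graphs of isomorphisms between simple ideals. It is isotropic, so $\hat\sigma$ reverses the form. It is $\ad_u$-stable, so $\hat\sigma$ commutes with $\ad_u$. Hence $\hat\sigma$ preserves $\fh\cap\fm_{I_1}$ and permutes the root spaces, changing the sign of $\nu$. Therefore $\hat\sigma X_\alpha\in\C X_{-\sigma\alpha}$ for an involution $\sigma$ of $I_1$, which becomes a matching when extended by the identity on $I_0$. The same argument for $\fc$, with negative roots, gives a matching $\tau$ on some $J\subset\Gamma$. We have $\ft_\sigma\subset\fb$ and $\ft_\tau\subset\fc$.

\smallskip
{\em Step 3: completing the triple.} A cycle $\alpha_1,\dots,\alpha_{2n}$ would give a nonzero element $\sum_k(-1)^kH_{\alpha_k}$ of $\ft_\sigma\cap\ft_\tau\subset\fb\cap\fc$. This proves (a). We can now rescale the Chevalley generators successively along each string so that $\hat\sigma,\hat\tau$ have their standard form, with one scalar per string still free. Then $\fk_+\subset\fb$ and $\fk_-\subset\fc$, and $\fb_\times=(\fk_+)_\times$, $\fc_\times=(\fk_-)_\times$. These last two spaces are nondegenerately paired. So each string carries as many $b_\beta$ as $c_\beta$, which proves (b).

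By Lemma~\ref{string}(ii) and Proposition~\ref{fit}(ii), both $j(\fm_{I_0})_\times$ and $(\g_s)_\times$ equal the orthogonal complement of $\fb_\times+\fc_\times$ in $\fs_\times$. They generate $j(\fm_{I_0})$ and $\g_s$, so these subalgebras coincide. The vectors (\ref{emb}) are then Chevalley generators of $\g_s$ for the Cartan subalgebra $\fh_\g$. The root of $j(X_{\alpha_1})$ has squared length $(\alpha_1,\alpha_1)$, and this is also its $\ad_u$-eigenvalue. So it belongs to $\Gamma_\g$, by Proposition~\ref{split}(ii) for $\g$. This gives an isometry $I_0\cong\Gamma_\g$. We use the free scalars to make (\ref{emb}) equal to $E_{\pm i}$.

Taking the orthogonal complement of $\fh_\g$ in Proposition~\ref{fit}(ii) gives
\[ \fe:=\ft\oplus\fd'=\fb_0\oplus\g'\oplus\fc_0 .\]
This is a Manin quadruple with no simple ideal, so $\fb_0$ is a core. We take for $\iota$ the inclusion of $\ft$. We have found a triple for which (\ref{quad}) holds. An isomorphism of braided-Lie bialgebras induces an isomorphism of double-bosonisations which fixes $\g$ and preserves $r_\fd$, hence $u$. So it induces an isomorphism of the triples just constructed.

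\smallskip
{\em Step 4: the triple can be recovered.} It remains to start from a triple, form (\ref{quad}), and check that Steps 2 and 3 return the same triple. Since $\fd'$ has no simple ideal, $\fs$ is the sum of the simple ideals of $\fd$. Define $v\in\fh$ by $\alpha(v)=(\alpha,\alpha)$ for $\alpha\in\Gamma$. It is regular, and $\lb v,H_\alpha\rb=2$ for all $\alpha\in\Gamma$, so it is orthogonal to $\ft_\sigma$ and $\ft_\tau$. Hence $\ad_v$ preserves $\fb$ and $\fc$, and so annihilates $\sum f^a\otimes e_a$. It also annihilates the modular element of $\g$, which lies in $\fh_\g\oplus\g'$. By (\ref{dbos}), $[v,u]=0$. Thus $u_s\in\fh$, and $\fh$ is the Cartan subalgebra of Proposition~\ref{split}.

Because $\ad_u$ preserves $\fb$ and $\fc$, the vectors (\ref{basis}) are eigenvectors for it. It follows that $\nu$ is constant along each string. At an end $\alpha$ of a free string we have $X_\alpha\in\fb$ or $X_{-\alpha}\in\fc$, so $\nu(\alpha)>0$ by Proposition~\ref{fit}(iii). On a marked string $\nu=1$, as we see from the eigenvalue of $\ad_u$ on $E_i$. Hence $\Gamma$ is the set of simple roots of Proposition~\ref{split}. The matchings can now be read off from $\fb_\times,\fc_\times$ by (\ref{basis}), the isometry $I_0\cong\Gamma_\g$ from (\ref{emb}), and $\fb_0,\iota$ from the generalised kernel of $\ad_u$.
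\end{pf}

Every Dynkin datum over $\g$ occurs in some triple. Indeed, $\ft_\sigma\cap\ft_\tau=0$ by (a), so $\ft$ has a basis beginning with a basis of $\ft_\sigma$ and ending with one of $\ft_\tau$. Let $B$ be the upper triangular bilinear form with $B+B^{T}=\lb\ ,\ \rb$. Then $B(\ft_\tau,\ )=0=B(\ ,\ft_\sigma)$. We may take $\fb_0=\ft/\ft_\tau$ with zero bracket, cobracket and action, and $\iota(h)=(h+\ft_\tau)\oplus B(\ ,h)$.

For $\g=0$ the theorem concerns ordinary Lie bialgebras. It extends Delorme's classification from reductive Manin triples to arbitrary ones, up to the Lie bialgebras with $[\ ,\ ]\circ\delta$ nilpotent.

Now let $\g$ be any quasitriangular Lie bialgebra. Its Drinfeld double $D(\g)$ is factorisable, and there is a Lie algebra surjection $D(\g)\to\g$ carrying the canonical quasitriangular structure to $r$; see \cite[Example~3.9]{Ma}. Its kernel splits as $\fj_s\oplus\fj'\subset D(\g)_s\oplus D(\g)'$.

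\begin{corol}\label{quasi} Braided-Lie bialgebras over a quasitriangular $\g$ are classified by those triples over $D(\g)$ for which $\fj_s$ is an ideal of $\fs$, while $\fj'$ acts as zero on $\fb_0$ and is orthogonal to $\iota(\ft)$ in $\fe$.
\end{corol}
\begin{pf} By pull-back, they are the braided-Lie bialgebras over $D(\g)$ on which the kernel acts as zero. An ideal of $D(\g)$ acts as zero on $\fb$ if and only if it does so on $\fc$, and this holds if and only if it is an ideal of $\fd$. This gives the condition on $\fj_s$. The ideal $\fj'$ commutes with $D(\g)_s$. So it annihilates $\fb_\times$ if and only if it annihilates all of $\fs_\times$, that is, if and only if its projection to $\ft$ vanishes.
\end{pf}

\section{Parabolic examples and Lie induction}

We first describe the examples given by a single chain.

\begin{example}\label{uble}\rm Let $\g$ be simple and factorisable, and $n\geq0$. Give $\fd=\g^{\oplus(2n+1)}$ the form with signs $+,-,\dots,+$, embed $\g$ diagonally, and put
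\[ \fb=\{(0,x_1,x_1,\dots,x_n,x_n)\},\qquad\fc=\{(y_1,y_1,\dots,y_n,y_n,0)\}.\]
This is a Manin quadruple. We denote the braided-Lie bialgebra by $\und\g^{(n)}$. As a module it consists of $n$ copies of the adjoint representation. For $n=1$ we find $\lb\und\delta x,y\otimes z\rb=\lb x,[y,z]\rb$, so $\und\g^{(1)}$ is Majid's transmutation $\und\g$ \cite[Cor.~3.2]{Ma}, and $\fd$ is Grabowski's triple \cite{Gr:tri}. For general $n$ the pattern is that of the polyubles in \cite{LM}.
\end{example}

For any Dynkin datum over $\g$, we can identify the subalgebras $\fm_{C_k}$ along each chain by $\hat\tau$ and $\hat\sigma$. This exhibits
\begin{equation}\label{mK}
\fm_K=(\ff_\sigma\cap\fm_K)\oplus\g_s\oplus(\ff_\tau\cap\fm_K)
\end{equation}
as a direct sum of such examples $\und{\g_i}^{(n_i)}$, one for each simple ideal $\g_i$ of $\g$. Under a mild condition on $\fb$, the only other ingredient is a parabolic nilradical.

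\begin{propos}\label{red} Let $\g=\g_s\oplus\fz$ be reductive with centre $\fz$. Suppose that every weight $\lambda$ of $\fz$ on the invariant subspace $\fb^{\g_s}$ has $(\lambda,\lambda)\neq0$. Then $\fd=\fs\oplus\fz'$ is reductive with centre $\fz'$, we have $I=J=K$, and
\[ \fz=Z(\fl_K)\oplus\fz',\qquad \fb=\fn_K^+\rtimes\bigoplus_i\und{\g_i}^{(n_i)}.\]
\end{propos}
\begin{pf} The centraliser of $\g_s$ in $\fd$ is $\fb^{\g_s}\oplus\fz\oplus\fc^{\g_s}$. By hypothesis, its generalised zero weight space under $\fz$ is $\fz$ itself, and all its other weights are non-isotropic. The space $Z(\fl_K)$ commutes with $\g_s\subset\fm_K$ and with $\fz\subset\fh\oplus\fd'$, so it lies in $\fz$. By Step~1 above, the projection of $\fz$ to $\fh$ lies in $Z(\fl_K)$. Thus $\fz=Z(\fl_K)\oplus\fz'$, where $\fz'=\fz\cap\fd'$ is the generalised zero weight space of $\fd'$.

Suppose that the radical $\fr$ of $\fd'$ has a nonzero weight $\lambda$. Choose an eigenvector $x\in\fr$ of weight $\lambda$, and $y\in\fd'$ of generalised weight $-\lambda$ with $\lb x,y\rb=1$. Then $[x,y]\in\fz'$, and $\lb z,[x,y]\rb=\lambda(z)$ for all $z\in\fz$. So $[x,y]$ acts on $x$ by $(\lambda,\lambda)\neq0$. This is impossible, since $[\fr,\fd']$ acts nilpotently.

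Therefore $\fr\subset\fz'$. Being an ideal, $\fr$ then commutes with every nonzero weight space, so it is central. Thus $\fd'$ is reductive. It has no simple ideal, so it is abelian and equals $\fz'$.

Finally, $\ft_\sigma\subset\fb$ and $\ft_\tau\subset\fc$ are orthogonal to $Z(\fl_K)\subset\g$, so they lie in $\fm_K$. Hence $I=J=K$. By (\ref{mK}) we have $\fd=\fk_+\oplus\g\oplus\fk_-$, and so $\fb=\fk_+$.
\end{pf}

When $\dim\fz\le1$, the hypothesis says only that $\fb$ has no nonzero $\g$-invariants. The two values of $\dim\fz$ give the next two results.

\begin{corol}\label{noinv} Let $\g$ be simple and factorisable. The braided-Lie bialgebras over $\g$ without nonzero invariants are exactly the $\und\g^{(n)}$, $n\ge0$. In particular, the only one whose module is irreducible and nontrivial is $\und\g$.
\end{corol}
\begin{pf} Here $Z(\fl_K)=0$, so $K=\Gamma$ and $\fn_K^+=0$.
\end{pf}

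\begin{corol}\label{dil} Let $\g=\g_s\oplus\C\varsigma$ be factorisable, with $\g_s$ semisimple and $\varsigma$ central. Let $\fb\neq0$ be any braided-Lie bialgebra on which $\varsigma$ acts invertibly. Then $\fd$ is semisimple, its Dynkin diagram is $\Gamma_\g$ with one node added, and $\fb$ is the nilradical of the corresponding maximal parabolic. Moreover, $\fd$ is simple if and only if $\g_s$ acts faithfully on $\fb$.
\end{corol}
\begin{pf} Proposition~\ref{red} applies. Since $\varsigma$ commutes with $\fm_K$, all $n_i$ vanish, so $K=\Gamma_\g$ and $\fb=\fn_K^+$. As $\fb\neq0$ we have $Z(\fl_K)\neq0$. Hence $Z(\fl_K)=\C\varsigma$ and $\fz'=0$, and $\Gamma\setminus K$ is one node. A simple ideal of $\g_s$ acts as zero on $\fb$ exactly when it is an ideal of $\fd$, that is, when its diagram is not joined to the new node.
\end{pf}

This contains \cite[Cor.~4.2]{Ma} for nontrivial $\fb$; the central extension used there is factorisable, since otherwise $\fb$ would contradict Corollary~\ref{noinv}. It also shows that deleting a node, as in \cite[Prop.~4.5]{Ma}, accounts for every braided-Lie bialgebra with invertible dilaton. In particular, such a $\fb$ is automatically graded, nilpotent and generated by one irreducible component.

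Invertibility cannot be weakened to the absence of invariants. For $m\geq2$, take $\fs=\mathfrak{sl}_{2m}\oplus\mathfrak{sl}_m$, with one chain passing from the first diagonal block of $\mathfrak{sl}_{2m}$ through $\mathfrak{sl}_m$ to the second block. This gives a faithful braided-Lie bialgebra of dimension $2m^2-1$ over $\mathfrak{gl}_m$ which has no invariants, and whose double-bosonisation $\fs$ is not simple.

\begin{corol}\label{simple} Let $\g$ be quasitriangular and $\fb\ne0$. If $\fd$ is simple, then for some $I\neq\Gamma$,
\[ \fb=\fn_I^+\oplus U,\qquad\g=\fm_I\oplus\fz,\qquad\fc=\fn_I^-\oplus U',\]
where $Z(\fl_I)=U\oplus\fz\oplus U'$ with $U,U'$ isotropic and orthogonal to $\fz$. Conversely, all such decompositions of a simple Lie algebra are Manin quadruples. A Belavin-Drinfeld structure {\rm(\ref{bd})} is a double-bosonisation with $\fb\ne0$ if and only if $\Gamma_1\cup\Gamma_2\neq\Gamma$.
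\end{corol}
\begin{pf} The symmetric part of $r_\fd$ is nonzero, hence nondegenerate, so $\g$ is factorisable. In a connected diagram no two roots have opposite squared lengths. So every string is a single node, and (b) gives $I=J=K$. Also $\fd'=0$, so $\fe=\ft=Z(\fl_I)$. The stated form now follows from Theorem~\ref{main}, and the converse is immediate.

For such a quadruple, (\ref{dbos}) shows that
\[ r_I:=r_\fd-\sum_{x_\beta\in\fn_I^+}x_{-\beta}\otimes x_\beta \]
lies in $\fl_I\otimes\fl_I$. The Cartan subalgebra and positive roots in (\ref{bd}) are those determined by $u$, so $\Gamma_1\cup\Gamma_2\subset I$. Conversely, given (\ref{bd}) with $\Gamma_1\cup\Gamma_2\subset I\neq\Gamma$, the element $r_I$ lies in $\fl_I\otimes\fl_I$. It solves the CYBE, as one sees by taking the $\fl_I^{\otimes3}$ component of the CYBE for (\ref{bd}). The double-bosonisation of $\fn_I^+$ over $(\fl_I,r_I)$ then returns (\ref{bd}).
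\end{pf}

Majid \cite[Sec.~5]{Ma} proposed reaching the remaining Belavin-Drinfeld structures by introducing twists into the induction. The corollary shows how far one can get by twisting the input. For example, the Cremmer-Gervais structure on $\mathfrak{sl}_m$, $m\geq3$, has $\Gamma_1\cup\Gamma_2=\Gamma$. It is therefore not a double-bosonisation over any smaller quasitriangular Lie bialgebra.

We end with two restrictions which hold for every $\fb$.

\begin{corol} Let $\fb$ be a braided-Lie bialgebra over a factorisable $\g$.

{\rm(i)} Every weight $\lambda$ of $\g_s$ on $\fb$ satisfies $|\lambda(H)|\le3$ for all coroots $H$. In particular, only finitely many irreducible $\g_s$-modules can occur in braided-Lie bialgebras over $\g$.

{\rm(ii)} If $\g_1$ is a simple ideal of type $G_2$, $F_4$ or $E_8$, then $\fb$ is the direct sum of some $\und{\g_1}^{(n)}$ and a braided-Lie bialgebra on which $\g_1$ acts trivially.
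\end{corol}
\begin{pf} (i) By Weyl invariance we may take $H$ simple, so that $H=\sum_k(-1)^{k-1}H_{\alpha_k}$ along a marked string. The $\alpha_k$ are mutually orthogonal simple roots of $\fs$. A nonzero weight is the restriction of a root $\beta$ of $\fs$. If $\beta=\pm\alpha_k$ then $|\beta(H)|=2$. Otherwise $\beta$ is not in the span of the $\alpha_k$. Bessel's inequality in the simple ideal containing $\beta$ then gives $\sum_k\beta(H_{\alpha_k})\alpha_k(H_\beta)<4$. Each term is an integer which is at least $|\beta(H_{\alpha_k})|$, so $|\beta(H)|\leq3$.

(ii) These three diagrams are not proper subdiagrams of any connected Dynkin diagram. So the chain of $\g_1$ consists of components of $\Gamma$, and generates an ideal $\fm$ of $\fd$. By (\ref{mK}), $\fm=(\fb\cap\fm)\oplus\g_1\oplus(\fc\cap\fm)$ is the quadruple of Example~\ref{uble}. Since $\fb$ is orthogonal to $(\fb\cap\fm)+\g_1$, its projection to $\fm$ lies in $\fb\cap\fm$. The same argument applies to $\fc$ and $\g$. So the whole quadruple splits along $\fm\oplus\fm^\perp$.
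\end{pf}

The bound in (i) is attained by the spin $\frac32$ module in \cite[Example~4.6]{Ma}. Part (ii) strengthens the obstructions to $E_9$, $F_5$ and $G_3$ studied in \cite{Gr:ind}, for induction from these three types, since it assumes neither a grading of $\fb$ nor simplicity of $\fd$.

\section{Concluding remarks}

We have reduced finite-dimensional braided-Lie bialgebras to Dynkin data and cores. For semisimple factorisable $\g$, what is left belongs to the theory of ordinary Lie bialgebras, and under the hypothesis of Proposition~\ref{red} nothing is left. When $\g'\neq0$ a core may still be braided. We have said nothing about its structure beyond the nilpotency of $\Theta$.

Finite dimension is essential. The current algebras in \cite{Gr:km} are infinite-dimensional braided-Lie bialgebras over a simple $\g$ which have no invariants, so Corollary~\ref{noinv} fails for them. We have also not treated real forms, although the uniqueness in Theorem~\ref{main} should make them accessible by descent.

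Finally, $\ad_u$ is the infinitesimal form of the squared antipode. It would be interesting to have a version of Proposition~\ref{split} for Hopf algebras, separating a Drinfeld-Jimbo part from a part on which the squared antipode is unipotent. This appears to be related to the unipotency conjecture formulated in \cite{EG}.

\end{document}
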